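\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\sd}{\Sigma\Delta}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\eps}{\varepsilon}

\title[Sigma-Delta error bounds by block averaging]{Sigma-Delta error bounds for sub-Gaussian frames and compressed sensing by block averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a frame of $m$ vectors in $\R^k$ with independent sub-Gaussian entries. Krahmer, Saab and Y{\i}lmaz showed that coarse Sigma-Delta quantization of the frame coefficients, followed by Sobolev dual reconstruction, has an error that is root-exponentially small in $m/k$. They also obtained polynomial rates for finely quantized compressed sensing measurements. We give a short proof of both theorems. Earlier proofs combine estimates for the singular values of powers of the difference matrix with a concentration inequality for second-order chaos. We use neither. Instead we average the measurements over disjoint blocks, which preserves independence, and prove an elementary inequality through which these averages control the error of every order. What remains are two textbook net arguments for sums of independent random variables.

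\smallskip
\noindent Keywords: Sigma-Delta, random frames, compressed sensing, Sobolev duals, root-exponential accuracy.

\noindent 2020 Math Subject Classification: 94A12, 94A20, 41A25, 15B52.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main problem}
A signal $x$ is observed through $m$ linear measurements, and each measurement must be replaced by an element of a finite alphabet $\A$. The question is how fast the error in recovering $x$ from the resulting vector $q\in\A^m$ decreases as $m$ grows. For sub-Gaussian measurements and Sigma-Delta ($\sd$) quantization, the basic guarantees are two theorems of Krahmer, Saab and Y{\i}lmaz \cite{KSY}, one for frames and one for compressed sensing. Our aim is to prove them by simpler means. We first recall the two settings and the existing proofs. Throughout, $k$ is the dimension or the sparsity of the signal, and $\lambda:=m/k$ is the oversampling rate.

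\subsection{Finite frame setting}
Here $x\in\R^k$, and the measurements are $Ex$ for an $m\times k$ matrix $E$ of rank $k$.

\subsubsection{Sigma-Delta quantization}
If the measurements are rounded separately, the error cannot decay faster than $\lambda^{-1}$ \cite{GVT}. A $\sd$ scheme does better by feeding past errors back into the rounding. For bandlimited functions, Daubechies and DeVore \cite{DD} built stable one-bit schemes of every order $r$, and G\"unt\"urk \cite{G} reached exponential accuracy with a new family whose order grows with $\lambda$; see also \cite{DGK}. Benedetto, Powell and Y{\i}lmaz \cite{BPY} brought $\sd$ schemes to finite frames. The Sobolev duals of Blum et al.\ \cite{BLPY} then gave the rate $\lambda^{-r}$ for smooth frames, and Krahmer, Saab and Ward \cite{KSW} obtained root-exponential accuracy for two structured families.

\subsubsection{Random frames}
The error of the Sobolev dual is governed by the smallest singular value $\smin(D^{-r}E)$, where $D$ is the difference matrix. G\"unt\"urk et al.\ \cite{GLPSY} bounded it for Gaussian $E$ by way of the singular value decomposition $D^{-r}=USV^T$. They estimated $S$ from the explicit singular values of $D$ and Weyl's inequalities, and removed $V$ by rotation invariance. For sub-Gaussian $E$, the entries of $V^TE$ are in general dependent. This is the difficulty that \cite{KSY} overcomes, using a generic chaining bound for suprema of chaos processes \cite{KMR}.

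\subsection{Compressed sensing setting}
Now the signal $z$ lies in the set $\Sigma_k^N$ of vectors in $\R^N$ with at most $k$ nonzero entries, and the measurements are $\Phi z$ for an $m\times N$ matrix $\Phi$. The two-stage method of \cite{GLPSY} first finds the support of $z$ with a robust decoder, such as $\ell_1$-minimization \cite{CRT}. It then applies the Sobolev dual of the corresponding submatrix of $\Phi$.

The simplest earlier analysis of this method that we know is due to Feng and Krahmer \cite{FK}; it is the one followed in the survey \cite{BJKS}. It retains the estimate for $S$ and replaces the chaining bound by the Hanson--Wright inequality \cite{RV} and a net. It treats a fixed order $r$ and does not address root-exponential accuracy.

\subsection{Contributions}
We prove the two main results of \cite{KSY}, which we state informally here. The precise versions are Theorems~\ref{thm:cs} and~\ref{thm:frame}. Below, $\delta$ is the step size of the alphabet.

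\begin{theorem}[\cite{KSY}]
Fix $r\in\N$ and $0<\alpha<1$. Let $\Phi$ be an $m\times N$ sub-Gaussian matrix with $\lambda^{1-\alpha}\gtrsim\log(eN/k)$. With high probability, two-stage recovery from $r$th-order $\sd$ quantization has error $O(\lambda^{-\alpha(r-1/2)}\delta)$ for every $z\in\Sigma_k^N$ whose nonzero entries exceed a constant multiple of $\delta$ in modulus.
\end{theorem}

\begin{theorem}[\cite{KSY}]
Let $E$ be a normalized $m\times k$ sub-Gaussian matrix with $\lambda\gtrsim1$. With high probability, coarse $\sd$ quantization of order proportional to $\sqrt\lambda$, followed by the Sobolev dual, has error $O(\sqrt k\,e^{-\Omega(\sqrt\lambda)}\delta)$ on the whole unit ball of $\R^k$.
\end{theorem}

The idea is to avoid creating dependent entries in the matrix that has to be bounded from below. We average the measurements over disjoint blocks with a sine window. The averages are independent, so they are easily seen to be large. The window varies slowly, so up to an operator of small norm the averages see only low frequencies. Finally, up to a boundary term of rank $r$, the matrix $D^{-r}$ amplifies low frequencies. Proposition~\ref{prop:split} expresses the last two facts in one inequality. Its two error terms need only crude upper bounds, for which dependence is no obstacle.

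As a result we compute no eigenvalue, and we need neither Weyl's inequalities nor chaining, Hanson--Wright, decoupling or the contraction principle. The only concentration inequalities used are the scalar ones of Hoeffding and Bernstein for independent sums.

\begin{remark}
Several ingredients are borrowed. Condensing a random frame by a block-diagonal matrix, so that its entries stay independent, is due to Chou and G\"unt\"urk \cite{CG}. Huynh and Saab \cite{HS} use a condensation adapted to the order of a $\sd$ scheme inside their decoder, in the tradition of decimation filters \cite{Candy}. Restricting to low frequencies is the starting point of \cite{KSY,FK}. Treating the boundary as a perturbation of low rank is standard for Toeplitz matrices and also underlies the spectral estimate of \cite{GLPSY}. The deduction of the theorems from a singular value bound follows \cite{GLPSY,KSW,KSY}. What we believe to be new is Proposition~\ref{prop:split}, in which one window serves all orders, and the resulting proof of Proposition~\ref{prop:smin}.
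\end{remark}

\subsection{Organization}
Section~\ref{sec:SD} describes the quantizers and proves the deterministic inequality. Section~\ref{sec:prob} contains the two net arguments. In Section~\ref{sec:main} we combine them to bound the smallest singular value, and we deduce the two theorems. Results of \cite{KSY} are cited by their numbers in the arXiv version.

\section{Sigma-Delta quantization}\label{sec:SD}

We write $\|\cdot\|$ for the Euclidean operator norm and number constants as they appear. The alphabet is
\[
\A=\{\pm(2j+1)\delta/2:\ 0\le j<L\},
\]
and $Q$ rounds to a nearest element of $\A$, so that $|t-Q(t)|\le\delta/2$ for $|t|\le L\delta$. The $m\times m$ difference matrix is given by $(Du)_i=u_i-u_{i-1}$, with $u_0=0$. An $r$th-order $\sd$ scheme assigns to an input $y\in\R^m$ an output $q\in\A^m$ and a state vector $u\in\R^m$ such that
\begin{equation}\label{eq:state}
y-q=D^ru.
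\end{equation}

The schemes in \cite{KSY} are specified by a finite sequence $g=(g_0,g_1,\dots)$ with $g_0=1$. Define $h$ by $\sum_jh_jt^j=1-(1-t)^r\sum_jg_jt^j$, so that $h_0=0$. Starting from $v_i=0$ for $i\le0$, set
\[
q_i=Q\big((h*v)_i+y_i\big),\qquad v_i=(h*v)_i+y_i-q_i.
\]
Then $u=g*v$ satisfies \eqref{eq:state}. If $\|h\|_1\delta/2+\|y\|_\infty\le L\delta$, induction on $i$ gives $|v_i|\le\delta/2$, and hence $\|u\|_\infty\le\|g\|_1\delta/2$.

\subsection{Greedy sigma-delta schemes}
The greedy scheme has $g=(1)$ and $\|h\|_1=2^r-1$. Therefore
\begin{equation}\label{eq:greedy}
L\ge\|y\|_\infty/\delta+2^{r-1}\quad\Longrightarrow\quad\|u\|_\infty\le\delta/2 .
\end{equation}

\subsection{Coarse sigma-delta schemes}
When $L$ is not allowed to grow with $r$, the relevant property is
\begin{equation}\label{eq:coarse}
\|y\|_\infty\le\mu\quad\Longrightarrow\quad\|u\|_\infty\le(C_1r)^r\delta,
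\end{equation}
where $C_1\ge1$ is a fixed absolute constant. As in \cite{KSY}, this is a hypothesis of the frame theorem. It can be met whenever $\mu\le L\delta/4$, even for $L=1$: for a suitable $C_1$ and every $r$, there is a $g$ with $\|h\|_1\le3/2$ and $\|g\|_1\le(C_1r)^r$ \cite{G,DGK}.

\subsection{Sigma-Delta error analysis}
Let $E$ be an $m\times k$ matrix of rank $k$. Its $r$th-order Sobolev dual is $F=(D^{-r}E)^\dagger D^{-r}$, where $\dagger$ denotes the Moore--Penrose inverse. Since $FE=I$, equation \eqref{eq:state} with $y=Ex$ gives $x-Fq=(D^{-r}E)^\dagger u$. Thus
\begin{equation}\label{eq:error}
\|x-Fq\|_2\le\frac{\sqrt m\,\|u\|_\infty}{\smin(D^{-r}E)}.
\end{equation}

We say that $H$ is an \emph{averaging matrix} if its rows are unit vectors with pairwise disjoint supports. The next proposition is all that we need to know about $D^{-r}$.

\begin{proposition}\label{prop:split}
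Let $r\ge1$ and $1\le\ell\le m/2$ be integers, and let $\eps>0$. There exist an averaging matrix $H\in\R^{\ell\times m}$, an orthogonal projection $\Pi$ on $\R^m$ of rank at most $r$, and a matrix $R\in\R^{\ell\times m}$ with $\|R\|\le\eps$, such that for all $y\in\R^m$
\begin{equation}\label{eq:split}
\|Hy\|_2\le\Big(\frac{7\ell}{\eps m}\Big)^r\|D^{-r}y\|_2+\|\Pi y\|_2+\|Ry\|_2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $D_\circ$ be the cyclic difference matrix, defined like $D$ but with $u_0=u_m$. It is the identity minus a permutation matrix, so it is normal. The matrices $D^r$ and $D_\circ^r$ differ only in their first $r$ rows.

Let $p=\lfloor m/\ell\rfloor\ge2$ and $w_s=\sqrt{2/p}\,\sin(\pi s/p)$. Let the $i$th row of $H$ consist of the unit vector $(w_0,\dots,w_{p-1})$ on the $i$th block of $p$ consecutive coordinates, and of zeros elsewhere. Since $w_0=w_p=0$, the $i$th row of $HD_\circ$ is supported on the same block. Its entries there are $w_s-w_{s+1}$, of modulus at most $\sqrt{2/p}\cdot\pi/p$. The rows of $HD_\circ$ are thus orthogonal, and $m/\ell\le3p/2$ gives
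\[
\|HD_\circ\|\le\sqrt2\,\pi/p\le7\ell/m .
\]

Put $\omega=7\ell/(\eps m)$. Let $P$ be the orthogonal projection onto the span of the eigenvectors of $D_\circ^TD_\circ=D_\circ D_\circ^T$ with eigenvalue at most $\omega^2$. Then $P$ commutes with $D_\circ$, and
\[
\|PD_\circ\|\le\omega,\qquad \omega\|(I-P)v\|_2\le\|D_\circ^Tv\|_2\quad(v\in\R^m).
\]
The second inequality shows that $R:=H(I-P)$ has norm at most $\|HD_\circ\|/\omega\le\eps$.

Let $P_0$ be the orthogonal projection onto those vectors in the range of $P$ whose first $r$ coordinates vanish. Then $\Pi:=P-P_0$ is an orthogonal projection of rank at most $r$. Moreover $P_0D^r=P_0D_\circ^r=P_0(PD_\circ)^r$, so $\|P_0y\|_2\le\omega^r\|D^{-r}y\|_2$. Since $\|H\|=1$, the claim follows from
\[
Hy=HP_0y+H\Pi y+Ry.\qedhere
\]
\end{proof}

\section{Sub-Gaussian random matrices}\label{sec:prob}

\begin{definition}
A random matrix is \emph{sub-Gaussian with parameter $c$} if its entries are independent, have mean zero and variance one, and each entry $\xi$ satisfies $\P(|\xi|>t)\le e\,\P(|\zeta|>t)$ for all $t\ge0$, where $\zeta\sim\mathcal N(0,c^2)$.
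\end{definition}

Let $\Phi$ be such a matrix. There is a $b\ge1$, depending only on $c$, such that every entry satisfies $\E e^{t\xi}\le e^{b^2t^2/2}$ for all real $t$ \cite[Lemma 5.5]{V}. If $v$ and $x$ are unit vectors, then by independence $Z=\langle v,\Phi x\rangle=\sum_{i,j}v_ix_j\Phi_{ij}$ obeys the same bound. Hence
\begin{equation}\label{eq:hoeffding}
\E Z^2=1,\qquad\P(\pm Z>t)\le e^{-t^2/(2b^2)}\quad(t\ge0).
\end{equation}
If $Z_1,\dots,Z_\ell$ are independent and satisfy \eqref{eq:hoeffding}, then Bernstein's inequality \cite[Corollary 5.17]{V}, applied to the sub-exponential variables $Z_i^2-1$, gives
\begin{equation}\label{eq:bernstein}
\P\Big(\Big|\frac1\ell\sum_{i=1}^\ell Z_i^2-1\Big|\ge\frac\gamma2\Big)\le2e^{-C_2\gamma^2\ell}\qquad(0<\gamma<1),
\end{equation}
where $C_2>0$ depends only on $c$. The following two consequences are standard (cf.\ \cite{V}); we include the proofs.

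\begin{lemma}\label{lem:net}
Let $\Phi$ be an $m\times k$ sub-Gaussian matrix with parameter $c$.
\begin{enumerate}
\item[(a)] If $M$ is a fixed matrix with $m$ columns and rank at most $d$, and $t>0$, then
\[
\P\big(\|M\Phi\|>5b\|M\|\sqrt{d+k+t}\,\big)\le e^{-t}.
\]
\item[(b)] If $H\in\R^{\ell\times m}$ is a fixed averaging matrix and $0<\gamma<1$, then
\[
\P\big(\|\ell^{-1}(H\Phi)^TH\Phi-I\|\ge\gamma\big)\le2\cdot9^ke^{-C_2\gamma^2\ell}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By a volume comparison, the unit sphere of an $n$-dimensional Euclidean space has a $1/4$-net of at most $9^n$ points. Moving unit vectors $v$ and $x$ to nearest net points changes $\langle v,Ax\rangle$ by at most $\|A\|/2$. So $\|A\|$ is at most twice the maximum of $\langle v,Ax\rangle$ over a pair of nets. For symmetric $A$, it is likewise at most twice the maximum of $|\langle x,Ax\rangle|$ over one net.

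(a) Take nets in the row space of $M$ and in $\R^k$. Then $\|M\Phi\|\le2\|M\|\max\langle v,\Phi x\rangle$, where the maximum is over at most $9^{d+k}$ pairs. By \eqref{eq:hoeffding}, each term exceeds $\frac52b\sqrt{d+k+t}$ with probability at most $e^{-3(d+k+t)}\le9^{-(d+k)}e^{-t}$.

(b) For a unit vector $x$, the coordinates of $H\Phi x$ satisfy \eqref{eq:hoeffding}. They are independent, because they involve disjoint sets of rows of $\Phi$. Apply \eqref{eq:bernstein} at each point of a net in $\R^k$.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Estimates of singular values and operator norms}
We first bound the denominator in \eqref{eq:error}. The constants do not depend on $r$, which will allow the order to grow with $\lambda$.

\begin{proposition}\label{prop:smin}
There are constants $C_3\ge1$ and $C_4>0$, depending only on $c$, with the following property. Let $\Phi$ be an $m\times k$ sub-Gaussian matrix with parameter $c$, and let $r,\ell$ be positive integers with $C_3(k+r)\le\ell\le m/2$. Then, with probability at least $1-e^{-C_4\ell}$,
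\[
\smin(D^{-r}\Phi)\ge\frac{\sqrt\ell}{4}\Big(\frac{m}{C_3\ell}\Big)^r .
\]
\end{proposition}

\begin{proof}
Set $\eps=1/(40b)$, $C_4=\frac12\min\{C_2/9,\eps^2\}$ and $C_3=3/C_4$. Then $C_3\ge\eps^{-2}\ge7/\eps$, and in particular $k+r\le\eps^2\ell$. Take $H,\Pi,R$ from Proposition~\ref{prop:split}. Lemma~\ref{lem:net}, with $\gamma=1/3$ and $t=\eps^2\ell$, gives
\[
\smin(H\Phi)\ge\tfrac34\sqrt\ell,\qquad
\|\Pi\Phi\|\le5b\sqrt{2\eps^2\ell}\le\tfrac14\sqrt\ell,\qquad
\|R\Phi\|\le5b\eps\sqrt{3\ell}\le\tfrac14\sqrt\ell .
\]
The total failure probability is at most $4\cdot9^ke^{-2C_4\ell}$. This is at most $e^{-C_4\ell}$, since $4\cdot9^k\le e^{3(k+r)}\le e^{C_4\ell}$. When the three bounds hold, \eqref{eq:split} with $y=\Phi x$ yields
\[
\Big(\frac{C_3\ell}{m}\Big)^r\|D^{-r}\Phi x\|_2\ge\Big(\frac34-\frac14-\frac14\Big)\sqrt\ell
\]
for every unit vector $x$.
\end{proof}

This takes the place of \cite[Proposition 4.1]{KSY}. That statement also covers matrices other than $D^{-r}$, a generality that neither theorem needs and that we do not pursue.

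Next we bound the input of the quantizer.

\begin{proposition}\label{prop:rows}
Let $E=\Phi/\sqrt m$, where $\Phi$ is an $m\times k$ sub-Gaussian matrix with parameter $c$. If $\lambda\ge C_5$, then with probability at least $1-e^{-C_6\sqrt{mk}}$ we have $\|Ex\|_\infty\le e^{1/2}\lambda^{-1/4}\|x\|_2$ for all $x\in\R^k$. Here $C_5,C_6>0$ depend only on $c$.
\end{proposition}

\begin{proof}
Let $t=\sqrt{mk}/(25b^2)=k\sqrt\lambda/(25b^2)$. If $C_5$ is large enough, then $1+k\le t$ and $m\le(25b^2t)^2\le e^{t/2}$. Apply Lemma~\ref{lem:net}(a) with $M$ equal to each row of the $m\times m$ identity matrix. Except with probability $me^{-t}\le e^{-t/2}$, every row of $E$ has Euclidean norm at most $5b\sqrt{2t/m}=\sqrt2\,\lambda^{-1/4}$.
\end{proof}

\subsection{Root-exponential accuracy for sub-Gaussian frames}

\begin{theorem}[{\cite[Theorem 4.4]{KSY}}]\label{thm:frame}
There are positive constants $C_7,\dots,C_{10}$, depending only on $c$, with the following property. Let $E=\Phi/\sqrt m$, where $\Phi$ is an $m\times k$ sub-Gaussian matrix with parameter $c$ and $\lambda\ge C_7$. Put
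\[
r=\lfloor2C_8\sqrt\lambda\rfloor,\qquad\mu=e^{1/2}\lambda^{-1/4},
\]
and let $\delta>4\mu/L$. Let $q(x)$ be the output, for the input $Ex$, of an $r$th-order $2L$-level scheme that satisfies \eqref{eq:coarse}. Let $F$ be the $r$th-order Sobolev dual of $E$. Then, with probability at least $1-2e^{-C_9\sqrt{mk}}$,
\[
\|x-Fq(x)\|_2\le C_{10}\sqrt k\,e^{-C_8\sqrt\lambda}\,\delta\qquad\text{for all $x$ with }\|x\|_2\le1 .
\]
If the entries of $\Phi$ are almost surely bounded by $K$, the same holds with $\mu=K\lambda^{-1/2}$.
\end{theorem}

\begin{proof}
Set $\beta=1/(eC_1C_3)$, $C_8=\beta/(8C_3)$ and $C_7=\max\{C_5,C_8^{-2}\}$. Then
\begin{equation}\label{eq:range}
1\le r\le2C_8\min\{\lambda,\sqrt m\}.
\end{equation}
It follows that $\beta m/r\ge4C_3\max\{k,\sqrt m\}\ge2C_3(k+r)$. Hence $\ell:=\lfloor\beta m/r\rfloor$ satisfies
\[
C_3(k+r)\le\frac{\beta m}{2r}\le\ell\le\frac m2,
\]
and Proposition~\ref{prop:smin} applies. On the event of Proposition~\ref{prop:rows} we have $\|Ex\|_\infty\le\mu$ for all $\|x\|_2\le1$. In the bounded case this holds almost surely, by the Cauchy--Schwarz inequality. So, except with probability $e^{-C_4\ell}+e^{-C_6\sqrt{mk}}$, the bounds \eqref{eq:coarse} and \eqref{eq:error} give
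\begin{equation}\label{eq:general}
\|x-Fq(x)\|_2\le\frac{m\,(C_1r)^r\delta}{\smin(D^{-r}\Phi)}
\le\frac{4m}{\sqrt\ell}\Big(\frac{C_1C_3r\ell}{m}\Big)^r\delta
\le4\sqrt{\frac{2mr}{\beta}}\;e^{-r}\delta
\end{equation}
for all $\|x\|_2\le1$. For our choice of $r$,
\[
\ell\ge\sqrt{mk},\qquad\sqrt{mr}\le\sqrt k\,\lambda^{3/4},\qquad e^{-r}\le e^{1-2C_8\sqrt\lambda}.
\]
Since $\lambda^{3/4}e^{-C_8\sqrt\lambda}$ is bounded, the theorem follows with $C_9=\min\{C_4,C_6\}$.
\end{proof}

\begin{remark}
The statement in \cite{KSY} prints the order as $\lfloor\sqrt\lambda/(2C_8)\rfloor$, in our notation. The proof there uses $\lfloor2C_8\sqrt\lambda\rfloor$, as we do.

Also, as written, the proof of \cite[Proposition 4.1]{KSY} gives a failure probability $e^{-\Omega(\sqrt{mk}/r)}$, which is only $e^{-\Omega(k)}$ at this order. The loss comes from an avoidable factor $r^{-r}$ in \cite[Proposition 2.2]{KSY}. Proposition~\ref{prop:smin} has no such factor, so we obtain the stated probability directly.
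\end{remark}

\begin{remark}
The proof of \eqref{eq:general} used only \eqref{eq:range}. If $m\le k^2$, we may therefore take the larger order $r=\lfloor2C_8\lambda\rfloor$. Then $\ell\ge k$, and \eqref{eq:general} gives the \emph{exponential} bound $O(\sqrt k\,e^{-C_8\lambda}\delta)$ with probability at least $1-2e^{-C_9k}$. Exponential accuracy for random frames was obtained in \cite{CG} with a different quantizer and a different dual.
\end{remark}

\subsection{Polynomial accuracy for compressed sensing quantization}
We write $\Phi_S$ and $z_S$ for the restrictions of $\Phi$ and $z$ to the columns and entries indexed by $S$.

\begin{definition}
The \emph{restricted isometry constant} of $A\in\R^{m\times N}$ is
\[
\gamma_s(A)=\max_{|S|\le s}\|A_S^TA_S-I\|.
\]
Given a noise level $\eta>0$, a map $\Delta$ is a \emph{robust decoder} with parameters $(k,a,\gamma)$ and constant $C$ if
\[
\|z-\Delta(A,Az+\xi)\|_2\le C\eta
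\]
whenever $z\in\Sigma_k^N$, $\|\xi\|_2\le\eta$ and $\gamma_{ak}(A)<\gamma$.
\end{definition}

\begin{theorem}[{\cite[Theorem 4.10]{KSY}}]\label{thm:cs}
Fix $r,a\in\N$, $0<\gamma<1$ and $c,C>0$. There are positive constants $C_{11},C_{12}$, depending only on $r,a,\gamma,c$, with the following property. Let $\Phi$ be an $m\times N$ sub-Gaussian matrix with parameter $c$, and let $0<\alpha<1$ and $1\le k\le N$ satisfy
\[
\lambda\ge\big(C_{11}\log(eN/k)\big)^{1/(1-\alpha)} .
\]
Let $\Delta$ be a robust decoder with parameters $(k,a,\gamma)$ and constant $C$, at the noise level $\eta=2^{r-1}\delta$.

With probability at least $1-e^{-C_{12}m^{1-\alpha}k^\alpha}$, the following holds for every $z\in\Sigma_k^N$ whose support $T$ satisfies $\min_{j\in T}|z_j|>2^rC\delta$. Let $q$ be the output, for the input $\Phi z$, of the $r$th-order greedy scheme with $L\ge\|\Phi z\|_\infty/\delta+2^{r-1}$.
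\begin{enumerate}
\item[(i)] The vector $z^\#=\Delta(\Phi/\sqrt m,\,q/\sqrt m)$ satisfies $T=\{j:|z_j^\#|>C\eta\}$. In particular, $T$ indexes its $|T|$ entries of largest modulus.
\item[(ii)] Let $S=T$, or more generally $S\supseteq T$ with $|S|\le k$. The $r$th-order Sobolev dual $F$ of $\Phi_S$ satisfies
\[
\|z_S-Fq\|_2\le2C_3^r\,\lambda^{-\alpha(r-1/2)}\,\delta .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Set $C_{12}=\frac12\min\{C_2\gamma^2,C_4/4\}$ and $C_{11}=\max\{4C_3(r+1),5a/C_{12}\}$. Put $\tau=m^{1-\alpha}k^\alpha=m\lambda^{-\alpha}$. The hypothesis on $\lambda$ gives $C_{11}k\log(eN/k)\le\tau\le m$. So $\ell:=\lfloor\tau/2\rfloor$ satisfies $C_3(k+r)\le\tau/4\le\ell\le m/2$.

Apply Lemma~\ref{lem:net}(b), with $H=I$, to every set of $\min\{ak,N\}$ columns of $\Phi$. Apply Proposition~\ref{prop:smin} to every set of $k$ columns. Since $\binom Ns\le(eN/s)^s$, the total failure probability is at most
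\[
2\Big(\frac{9eN}{k}\Big)^{ak}e^{-C_2\gamma^2m}+\Big(\frac{eN}{k}\Big)^ke^{-C_4\ell}
\le\Big(\frac{eN}{k}\Big)^{5ak}e^{-2C_{12}\tau}\le e^{-C_{12}\tau}.
\]
Both conclusions persist when columns are deleted. Outside the exceptional event, then, $\gamma_{ak}(\Phi/\sqrt m)<\gamma$, and the bound of Proposition~\ref{prop:smin} holds for every $\Phi_S$ with $|S|\le k$.

(i) By \eqref{eq:greedy} we have $\|u\|_\infty\le\delta/2$, so $\|\Phi z-q\|_2/\sqrt m\le\|D^ru\|_\infty\le\eta$. Hence $\|z-z^\#\|_\infty\le C\eta$. As $|z_j|>2C\eta$ on $T$, we get $|z^\#_j|>C\eta$ on $T$ and $|z^\#_j|\le C\eta$ elsewhere.

(ii) Since $\Phi z=\Phi_Sz_S$ and $\ell/m\le\lambda^{-\alpha}$, the bound \eqref{eq:error} gives
\[
\|z_S-Fq\|_2\le\frac{\sqrt m\,\delta}{2}\cdot\frac4{\sqrt\ell}\Big(\frac{C_3\ell}{m}\Big)^r
\le2C_3^r\,\lambda^{-\alpha(r-1/2)}\,\delta.\qedhere
\]
\end{proof}

\begin{remark}
The condition on $L$ only says that the quantizer is not overloaded. Some relation between $L$ and the size of $z$ is necessary, because finitely many outputs cannot approximate an unbounded set of signals. In \cite{KSY} the condition is written $L\ge\lceil K\lambda^{-1/2}/\delta\rceil+2^r+1$. The quantity $K\lambda^{-1/2}$ is carried over from the frame setting, where it bounds the input of the quantizer. For inputs obeying that bound, the condition of \cite{KSY} implies ours.
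\end{remark}

\end{document}
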